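\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\bC}{\mathbf{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Sharp convergence bounds for kinetic Langevin samplers\\ with non-convex potentials and arbitrary friction}
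\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the UBU, BU and Euler--Maruyama discretizations of kinetic Langevin dynamics when the potential has a Lipschitz gradient and the target satisfies a logarithmic Sobolev inequality. For every positive friction, the UBU scheme converges in $L^2$-Wasserstein distance at a dimension-free exponential rate, up to a bias of order $h^2\sqrt d$. Neither convexity nor a bound on third derivatives is needed, and the admissible step sizes $h$ depend neither on the dimension $d$ nor on the log-Sobolev constant. The resulting complexity is $\mathcal O(d^{1/4}/\sqrt\varepsilon)$ up to a logarithm. The bias bound is sharp in the step size, the dimension and the log-Sobolev constant, and the log-Sobolev inequality is necessary. We also show that contraction between two arbitrary initial laws, proved by Schuh and Whalley for large friction, is false for small friction, even for strongly convex potentials.
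\end{abstract}

\section{Introduction}

The kinetic Langevin diffusion on $\R^{2d}$ with potential $U$ and friction $\gamma>0$ solves
\begin{equation}\label{eq:LD}
\begin{cases}
\rmd X_t=V_t\,\rmd t,\\
\rmd V_t=-\nabla U(X_t)\,\rmd t-\gamma V_t\,\rmd t+\sqrt{2\gamma}\,\rmd B_t,
\end{cases}
\end{equation}
where $B$ is a Brownian motion in $\R^d$. It preserves $\mu=\pi\otimes\cN(0,I_d)$, where $\pi\propto e^{-U}$. To sample from $\pi$ one runs a discretization with step size $h$. One then needs to know how fast the chain forgets its initial law, and how far from $\mu$ it ends up. Our main subject is the UBU splitting scheme \cite{Skeel,SZ}, which uses one gradient per step. We also treat the BU and Euler--Maruyama schemes. The potential has an $L$-Lipschitz gradient and may have many wells.

For the diffusion itself, convergence is known through hypocoercivity \cite{Villani} and through couplings \cite{EGZ,Schuh}. Schuh and Whalley \cite{SW} carried the coupling approach over to the three schemes. They assume that $U$ is $\kappa$-strongly convex at distances larger than $R$, and write it as a quadratic form plus a function $G$ with $L_G$-Lipschitz gradient. If $\gamma\gtrsim L_G/\sqrt\kappa$ and $h$ is small in terms of $R$, they prove
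\begin{equation}\label{eq:twopoint}
\W_1(\nu_k,\nu_k')\le M e^{-ckh}\,\W_1(\nu_0,\nu_0')
\end{equation}
for the laws of any two copies of the chain, with dimension-free $M$ and $c$. Their $\W_1$ bias bound for UBU is $\mathcal O(h\sqrt d)$ in general and $\mathcal O(h^2d)$ if the Hessian is Lipschitz. It becomes $\mathcal O(h^2\sqrt d)$ under a stronger tensor bound on $\nabla^3U$, the condition also used in \cite{PaulinWhalley}. The recent non-convex analysis of Lyu, Wang and Yang \cite{LWY} gives the first two of these orders for a family of UBU-type schemes, and $\mathcal O(h^{3/2}\sqrt d)$ for randomized schemes. Under a log-Sobolev inequality, Camrud, Durmus, Monmarch\'e and Stoltz \cite{CDMS} obtain second-order entropy bounds for generalized Hamiltonian Monte Carlo from bounds on the third and fourth derivatives of $U$. Without such bounds, Altschuler, Chewi and Zhang \cite{ACZ} reach complexity $\widetilde{\mathcal O}(d^{1/3}\varepsilon^{-2/3})$ with a randomized midpoint scheme.

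In the strongly convex case, cancellations at stationarity can replace higher smoothness. Pedrotti and Whalley \cite{PW} showed this for the overdamped Euler scheme. The closest result to ours is that of Chen, Chewi, Lu and Zhang \cite{CCLZ}. For strongly convex $U$ and $\gamma=2\sqrt L$, they prove that an exponential midpoint scheme with two gradients per step has complexity $\widetilde{\mathcal O}((L/\kappa)^{5/4}d^{1/4}\varepsilon^{-1/2})$. The idea of measuring the local error of a kinetic scheme in a negative Sobolev norm along a transport interpolation, which we use below, appears there. Their friction is chosen so that synchronous coupling contracts, and smaller friction is left open.

We remove the convexity, the friction condition and the higher smoothness together. Suppose that $\pi$ satisfies a log-Sobolev inequality with constant $\CLS$, and put $K=L\CLS$. For every $\gamma>0$ we prove that the UBU chain satisfies
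\[
\W_2(\nu_k,\mu)\lesssim \sqrt K\,e^{-ckh}\,\W_2(\nu_0,\mu)+KLh^2\sqrt d,
\qquad c\asymp\frac{\gamma}{(\gamma+\sqrt L)^2\,\CLS},
\]
whenever $\sqrt Lh\lesssim1$. The implicit constants depend only on $\gamma/\sqrt L$. This covers every potential considered in \cite{SW}, and it applies to interacting particle systems (Remark~\ref{rem:particle}). Three further results show that the statement has the right form. The bias term is attained. The log-Sobolev inequality follows from the conclusion. Finally, \eqref{eq:twopoint} fails at small friction, so the second law cannot be arbitrary. These results concern the schemes themselves: more elaborate algorithms can use fewer gradient queries as $d\to\infty$, see \cite{Guo}.

\paragraph{Notation}
Points of phase space are written $z=(x,v)$, and $\nu^x$ is the position marginal of $\nu$. On $\R^{2d}$ the Wasserstein distances $\W_p$ refer to the norm $|z|=(L|x|^2+|v|^2)^{1/2}$, and on $\R^d$ to the Euclidean norm. We write $\KL(\cdot|\cdot)$ for relative entropy and $\|\nu-\nu'\|_\TV=\sup_A|\nu(A)-\nu'(A)|$. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_\HS$ the Hilbert--Schmidt norm, and $u:u'$ the corresponding inner product. Initial laws have finite second moments.

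\paragraph{Outline of the paper}
Section~\ref{sec:prelim} introduces the schemes and the assumptions, and Section~\ref{sec:main} states the results. Section~\ref{sec:constr} constructs the reference measure and the couplings. The remaining proofs are in Section~\ref{sec:proofs}.

\section{Discretization schemes and preliminaries}\label{sec:prelim}

For each scheme, $P$ denotes the one-step transition kernel and $\nu_k=\nu_0P^k$.

\subsection{Euler--Maruyama discretization}
With independent $\xi_k\sim\cN(0,I_d)$, this scheme is
\[
\mathbf X_{k+1}=\mathbf X_k+h\mathbf V_k,\qquad
\mathbf V_{k+1}=(1-\gamma h)\mathbf V_k-h\nabla U(\mathbf X_k)+\sqrt{2\gamma h}\,\xi_{k+1}.
\]

\subsection{Splitting schemes}
Let $\cU_t$ be the transition kernel of \eqref{eq:LD} with the force $\nabla U$ deleted. It is Gaussian and non-degenerate, with mean
\[
\mathsf E_t(x,v)=(x+\mathcal F(t)v,\ \mathcal E(t)v),\qquad \mathcal E(t)=e^{-\gamma t},\quad \mathcal F(t)=\frac{1-e^{-\gamma t}}{\gamma}.
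\]
Let $\cB$ be the kick $(x,v)\mapsto(x,v-h\nabla U(x))$. Reading from left to right, the BU scheme is $P=\cB\,\cU_h$ and the UBU scheme is $P=\cU_{h/2}\,\cB\,\cU_{h/2}$.

We view the UBU chain as the values at times $kh$ of a process $\hat Z_t=(\hat X_t,\hat V_t)$ driven by $B$. This process follows the force-free equation, except that its velocity jumps by $-h\nabla U(\hat X_{t_j})$ at the times $t_j=(j+\frac12)h$. We take the left-continuous version.

\subsection{Assumptions}

\begin{assumption}\label{ass:L}
The potential $U$ is differentiable, $\nabla U$ is $L$-Lipschitz, and $e^{-U}$ is integrable.
\end{assumption}

\begin{assumption}\label{ass:LSI}
For all probability measures $\nu$ on $\R^d$ with a smooth positive density relative to $\pi$,
\[
\KL(\nu|\pi)\le\frac{\CLS}{2}\int\Big|\nabla\log\frac{\rmd\nu}{\rmd\pi}\Big|^2\rmd\nu .
\]
\end{assumption}

We put $K=L\CLS$. The Poincar\'e and Cram\'er--Rao inequalities give $K\ge1$. The next proposition, assembled from known tools in Section~\ref{sec:pfLSI}, shows that the setting of \cite{SW} is included with a dimension-free constant.

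\begin{proposition}\label{prop:LSI}
Let $\nabla U$ be $L$-Lipschitz, and suppose that $(\nabla U(x)-\nabla U(y))\cdot(x-y)\ge\kappa|x-y|^2$ whenever $|x-y|>R$, where $\kappa>0$. Then Assumption~\ref{ass:LSI} holds with
\[
\CLS\le\kappa^{-1}+(1+LR^2/2)(R^2+8/\kappa)\,e^{LR^2/8}.
\]
\end{proposition}

\subsection{Sketch of the argument}
We compare the chain with the single law $\bar\mu=\mu P^n$, where $nh\approx L^{-1/2}$. Two estimates are needed. First, a coupling turns a displacement of the initial point into relative entropy after $n$ steps. Second, $\bar\mu$ may be replaced by $\mu$ in exponential moments, at the price of an infimum convolution and an additive error of order $h^4d$. Together with the log-Sobolev inequality for $\mu$, these imply that $\KL(\cdot|\bar\mu)$ contracts up to that error. We never need a functional inequality for the law of the chain.

The second estimate is the main step. The velocity error of one step has size $h^2\sqrt d$ in $L^2$, but its conditional mean has size $h^3\sqrt d$ in $H^{-1}$. The noise of the later steps supplies the missing derivative. The difficulty is that we need this gain under every exponential tilt of the stationary law. We therefore condition on a noisy observation of the position at a small fixed scale. The conditional law is strongly log-concave, and the $H^{-1}$ bound holds for every value of the observation. The tilt then costs only a small multiple of a Fisher information, which the infimum convolution absorbs.

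\section{Main results}\label{sec:main}

In Sections~\ref{sec:mainUBU}--\ref{sec:mainBU}, Assumptions~\ref{ass:L} and~\ref{ass:LSI} hold and $\gamma>0$ is arbitrary. The positive constants $h_0$, $h_1$ and $\bC$ depend only on $\gamma/\sqrt L$. The rate is
\begin{equation}\label{eq:c}
c=c_0\,\frac{\gamma}{(\gamma+\sqrt L)^2\,\CLS},
\end{equation}
where $c_0>0$ is an absolute constant.

\subsection{Convergence for the UBU scheme}\label{sec:mainUBU}

\begin{theorem}[Convergence for the UBU scheme]\label{thm:main}
If $\sqrt Lh\le h_0$, then for every initial law $\nu_0$ and every $k\ge0$,
\begin{equation}\label{eq:main}
\W_2(\nu_k,\mu)\le \bC\sqrt K\,e^{-ckh}\,\W_2(\nu_0,\mu)+\bC\,KLh^2\sqrt d .
\end{equation}
\end{theorem}

\begin{corollary}[Invariant measure]\label{cor:inv}
If $\sqrt Lh\le h_0$, the UBU chain has a unique invariant probability measure $\mu_h$, and
$\W_2(\mu_h,\mu)\le\bC KLh^2\sqrt d$.
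If also $KL^2h^4d\le h_1$, then for an absolute constant $a_0>0$,
\[
\|\nu_k-\mu_h\|_\TV\le\bC\,(1+\W_2(\nu_0,\mu))\,e^{-a_0ckh}.
\]
\end{corollary}

Both statements are proved in Section~\ref{sec:pfmain}.

\subsection{Complexity guarantees for the UBU scheme}

\begin{remark}[Complexity guarantees]
Fix $\gamma/\sqrt L$ and $\varepsilon\in(0,1]$, and take $Lh^2$ to be a small multiple of $\varepsilon/\sqrt{Kd}$. Then $\W_2(\nu_k^x,\pi)\le\varepsilon\sqrt{\CLS}$ after
\begin{equation}\label{eq:compl}
k=\mathcal O\Big(K^{5/4}d^{1/4}\varepsilon^{-1/2}\log\big(2+\W_2(\nu_0,\mu)/\varepsilon\big)\Big)
\end{equation}
gradient evaluations. For $\kappa$-strongly convex $U$ one may take $K=L/\kappa$, and \eqref{eq:compl} has the order obtained in \cite{CCLZ}. Thus that order holds without convexity.
\end{remark}

The same complexity holds in total variation if the last steps are shortened. Put $n=\lceil1/(\sqrt Lh)\rceil$ and $J=\lceil\log_2n\rceil$. Let $\Pi$ be the kernel which, for $j=1,\dots,J$ in turn, performs $\lceil2^{-j}n\rceil$ UBU steps of size $16^{-j}h$. It uses at most $2n$ gradients.

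\begin{corollary}[Total variation]\label{cor:TV}
If $\sqrt Lh\le h_0$ and $k\ge n$, then
\[
\|\nu_k\Pi-\mu\|_\TV\le\bC e^{-ckh}\,\W_2(\nu_0,\mu)+\bC\sqrt K\,Lh^2\sqrt d .
\]
\end{corollary}

This is also proved in Section~\ref{sec:pfmain}.

\begin{remark}[Particle model]\label{rem:particle}
Consider $N$ particles in $\R^d$ with potential $\sum_iV(x^i)+N^{-1}\sum_{i\ne j}W(x^i-x^j)$, where $\nabla V$ and $\nabla W$ are Lipschitz. Then $L$ is bounded independently of $N$. Whenever $\CLS$ is bounded as well (see \cite{GLWZ} for criteria), Theorem~\ref{thm:main} gives an $N$-independent rate and a bias $\mathcal O(h^2\sqrt d)$ in the normalized distance $N^{-1/2}\W_2$.
\end{remark}

\subsection{Convergence for the BU and Euler--Maruyama schemes}\label{sec:mainBU}

\begin{theorem}\label{thm:BU}
Let $\sqrt Lh\le h_0$ and $k\ge1$. The position marginal of the BU chain satisfies
\[
\sqrt L\,\W_2(\nu_k^x,\pi)\le\bC\sqrt K\,e^{-ckh}\big(\W_2(\nu_0,\mu)+h\sqrt{Ld}\big)+\bC KLh^2\sqrt d .
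\]
The Euler--Maruyama chain satisfies \eqref{eq:main} with $Lh^2$ replaced by $\sqrt Lh$.
\end{theorem}

For the proof see Section~\ref{sec:pfBU}.

\subsection{Optimality}

The following three statements are proved in Section~\ref{sec:pfopt}.

\begin{theorem}[The bias bound is sharp]\label{thm:lower}
There is an absolute constant $L_0$ with the following property. For every $\CLS\ge6$ and all sufficiently large $d$, some smooth potential satisfies Assumptions~\ref{ass:L} and~\ref{ass:LSI} with constants $L_0$ and $\CLS$, and for every $\gamma>0$ its UBU chain satisfies
\[
\liminf_{h\to0}h^{-2}\,\W_2(\mu_h^x,\pi)\ge\CLS\sqrt d/50 .
\]
\end{theorem}

\begin{proposition}[The log-Sobolev inequality is necessary]\label{prop:nec}
Let Assumption~\ref{ass:L} hold and let $\pi$ have a finite second moment. Suppose that for some $\gamma,M,c>0$, all $t>0$ and all $\nu_0$, the UBU chain satisfies
$\limsup_{h\to0}\W_2(\nu_{\lfloor t/h\rfloor},\mu)\le Me^{-ct}\W_2(\nu_0,\mu)$.
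Then Assumption~\ref{ass:LSI} holds with a constant depending only on $\gamma,L,M,c$.
\end{proposition}

For overdamped diffusions a corresponding equivalence is due to Wang \cite{Wang}.

\begin{theorem}[No contraction at small friction]\label{thm:counter}
There is an absolute constant $b_0>0$ with the following property. For each $L_G\in(0,1]$ there is a smooth potential $U=\frac\kappa2|\cdot|^2+G$ on $\R^4$, with $\kappa\in[\frac12,1]$, $G$ convex and $\nabla G$ being $L_G$-Lipschitz, such that for every $0<\gamma\le b_0L_G$ there is $a>0$ with
\[
\sup_{z\ne z'}\frac{\W_1(\delta_zP^k,\delta_{z'}P^k)}{|z-z'|}\ge e^{akh}\qquad\text{for all }k\ge0 .
\]
This holds for each of the three schemes and all sufficiently small $h$.
\end{theorem}

Hence the friction condition of \cite{SW} cannot be dropped from \eqref{eq:twopoint}, and for $L_G\lesssim\kappa$ it is sharp up to a constant factor. A friction threshold for contraction in a fixed quadratic norm was identified by Monmarch\'e \cite{Monmarche}. Theorem~\ref{thm:counter} excludes every coupling and every prefactor.

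\begin{remark}[What is not proved]
We do not track the dependence of $h_0$ and $\bC$ on $\gamma/\sqrt L$. The rate \eqref{eq:c} does not recover the accelerated rate of order $\sqrt\kappa$ that \cite{SW} obtain for small perturbations of a Gaussian. Dimension-free convergence to $\mu_h$ itself is proved only when $KL^2h^4d$ is small, which is the regime used in \eqref{eq:compl}. The total variation bound with respect to $\mu$ uses the shortened final steps.
\end{remark}

\section{Reference measure and coupling construction}\label{sec:constr}

The change of variables $(x,t)\mapsto(\sqrt Lx,\sqrt Lt)$ turns $(L,\gamma,h,\CLS)$ into $(1,\gamma/\sqrt L,\sqrt Lh,K)$ for the diffusion and for all three schemes. Until the end of Section~\ref{sec:pfBU} we therefore assume $L=1$ and $h\le\frac12$. We write $g=\nabla U$ and $n=\lceil1/h\rceil$, so that $1\le nh\le2$. By tensorization, $\mu$ satisfies the log-Sobolev inequality with constant $K$. Unless stated otherwise, $P$ is the UBU kernel.

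Constants $C$ depend only on $\gamma$, constants $C_s$ and $C_\sigma$ depend also on their subscript, and $C_0$ is absolute. All may change from line to line. By Gronwall's lemma, the diffusion and the schemes are $C$-Lipschitz in their initial point over times at most $2$, for each realization of the noise.

\subsection{Reference measure and infimum convolution}
Put $\bar\mu=\mu P^n$ and $\cH(\nu)=\KL(\nu|\bar\mu)$. For bounded Lipschitz $\psi:\R^{2d}\to\R$ let
\[
\Q_s\psi(z)=\inf_{z'}\Big\{\psi(z')+\frac{|z-z'|^2}{2s}\Big\},\qquad \Q_0\psi=\psi .
\]
This function is bounded, Lipschitz in $(s,z)$ and non-increasing in $s$. It solves $\partial_s\Q_s\psi+\frac12|\nabla\Q_s\psi|^2=0$ almost everywhere. Moreover $\Q_{s+s'}=\Q_s\Q_{s'}$, and $p\,\Q_s\psi=\Q_{s/p}(p\psi)$ for $p>0$. By the theorem of Bobkov, Gentil and Ledoux \cite[Theorem~2.1]{BGL01}, the log-Sobolev inequality implies
\begin{equation}\label{eq:BGL}
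\frac1p\log\mu\big(e^{p\Q_s\psi}\big)\le\log\mu(e^\psi)\quad\text{for }p=1+\frac sK,
\qquad\text{and}\qquad
\log\mu\big(e^{\Q_K\psi}\big)\le\mu(\psi).
\end{equation}
Our main estimate is the following. It is proved in Section~\ref{sec:pfcomp}, and its constants do not involve $K$.

\begin{proposition}[Comparison of exponential moments]\label{prop:comp}
For each $s\in(0,1]$ there is $h_s>0$, depending only on $s$ and $\gamma$, such that for $h\le h_s$, $0\le l\le n$ and all bounded Lipschitz $\psi$,
\[
\log\mu P^l\big(e^{\Q_s\psi}\big)\le\log\mu(e^\psi)+C_sh^4d .
\]
\end{proposition}

\subsection{Coupling of two UBU chains}
The next lemma adapts the control argument of Guillin and Wang \cite{GW} to the process $\hat Z$; see \cite{ACZ} for related discrete estimates. We write $\hat Z^z$ for the process started at $z$.

\begin{lemma}\label{lem:shift}
Let $t\in(0,2]$ be a multiple of $h/2$. For all $z$ and $a=(a_x,a_v)$,
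\begin{equation}\label{eq:KLshift}
\KL\big(\mathrm{Law}(\hat Z^z_t)\,\big|\,\mathrm{Law}(\hat Z^{z+a}_t)\big)\le C_0\frac{(1+\gamma)^2}{\gamma}\Big(\frac{|a_x|^2}{t^3}+\frac{|a_v|^2}{t}\Big).
\end{equation}
If $U$ is smooth, there is an adapted matrix process $A$ with $\|A_r\|\le C/t$ such that, for bounded measurable $\Psi$,
\begin{equation}\label{eq:Bismut}
\nabla_v\E[\Psi(\hat Z^z_t)]=\E[\Psi(\hat Z^z_t)M_t],\qquad M_t=\int_0^tA_r^T\,\rmd B_r .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf p(r)=(1-r/t)^2\big((1+2r/t)a_x+ra_v\big)$. Let $\mathsf q(r)=r(1-2r/h)^2$ on $[0,h/2]$ and $\mathsf q=0$ elsewhere. Define
\[
\Delta_r=\mathsf p(r)+\sum_{t_j<t}b_j\,\mathsf q(r-t_j),\qquad
b_j=-h\big[g(\hat X^z_{t_j}+\mathsf p(t_j))-g(\hat X^z_{t_j})\big].
\]
If $t_j<t$, then $t_j+h/2\le t$. Hence $(\Delta,\dot\Delta)$ equals $a$ at time $0$ and vanishes at time $t$. Also $\Delta_{t_j}=\mathsf p(t_j)$, and $\dot\Delta$ jumps by $b_j$ at $t_j$. So $\hat Z^z+(\Delta,\dot\Delta)$ is the UBU process started at $z+a$ and driven by $B+\int_0^\cdot\beta_r\,\rmd r$, where $\sqrt{2\gamma}\,\beta=\ddot\Delta+\gamma\dot\Delta$ between the jumps.

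The process $\beta$ is adapted. Since $|b_j|\le h|\mathsf p(t_j)|$ and $|\dot{\mathsf q}|+|\ddot{\mathsf q}|\le C_0/h$,
\[
|\beta_r|\le C_0\frac{1+\gamma}{\sqrt\gamma}\Big(\frac{|a_x|}{t^2}+\frac{|a_v|}{t}\Big).
\]
Girsanov's theorem gives $\E[\Psi(\hat Z_t^{z+a})]=\E[\mathcal R\,\Psi(\hat Z_t^z)]$ with $\mathcal R=\exp(-\int_0^t\beta\cdot\rmd B-\frac12\int_0^t|\beta|^2\rmd r)$. The relative entropy in \eqref{eq:KLshift} is thus at most $\E[-\log\mathcal R]=\frac12\E\int_0^t|\beta|^2\rmd r$. Differentiating the same identity in $a_v$ at $a=0$ gives \eqref{eq:Bismut}, with $A_r=-\partial\beta_r/\partial a_v$.
\end{proof}

\subsection{Coupling with the diffusion}
Start the diffusion $Z_t=(X_t,V_t)$ and the process $\hat Z_t$ at the same point $Z_0$, with the same Brownian motion. Let $X^0_t$ be the position of the force-free process. Variation of constants gives
\begin{equation}\label{eq:voc}
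X^0_t=X_0+\mathcal F(t)V_0+\sqrt{2\gamma}\int_0^t\mathcal E(t-r)B_r\,\rmd r,\qquad
X_t=X_t^0-\int_0^t\mathcal F(t-r)g(X_r)\,\rmd r .
\end{equation}
The local error $e=(e_x,e_v)=\hat Z_h-Z_h$ is
\begin{equation}\label{eq:e}
\begin{aligned}
e_x&=\int_0^h\mathcal F(h-t)g(X_t)\,\rmd t-h\mathcal F(h/2)\,g(X^0_{h/2}),\\
e_v&=\int_0^h\mathcal E(h-t)g(X_t)\,\rmd t-h\mathcal E(h/2)\,g(X^0_{h/2}).
\end{aligned}
\end{equation}
We put $\bar e(z)=\E[e_v\mid Z_0=z]$ and $Z^\theta=Z_h+\theta e$ for $\theta\in[0,1]$. If $Z_0\sim\mu$, the law of $Z^\theta$ moves from $\mu$ at $\theta=0$ to $\mu P$ at $\theta=1$.

\section{Proofs}\label{sec:proofs}

\subsection{Comparison of exponential moments}\label{sec:pfcomp}

Convolving $U$ with $\cN(0,\epsilon I_d)$ keeps the gradient $1$-Lipschitz, changes $U$ by at most $\epsilon d/2$, and changes $\nabla U$ by at most $\sqrt{\epsilon d}$. Proposition~\ref{prop:comp} is stable as $\epsilon\to0$. In this subsection we may therefore assume that $U$ is smooth, with bounded derivatives of all orders $\ge2$.

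We write $D_r$ for the Malliavin derivative and $(\mathfrak F_r)$ for the filtration. The Clark--Ocone formula and the duality between $D$ and the It\^o integral are used as in \cite{Nualart}. For $\phi\in C_b^\infty(\R^{2d})$ and $0\le k\le n$, put
\[
f=e^\phi,\qquad F=P^kf,\qquad\Gamma=P^k(|\nabla\phi|^2f).
\]
Let $\nabla^2_{vz}F$ be the $d\times2d$ matrix with entries $\partial_{v_i}\partial_{z_j}F$.

\begin{lemma}\label{lem:deriv}
We have $|\nabla F|^2\le CF\Gamma$. If $t=kh>0$, then at every point and for every $u\in\R^{d\times2d}$,
\begin{equation}\label{eq:hess}
|\nabla^2_{vz}F:u|\le Ct^{-1/2}\big(\|u\|_\HS\sqrt{F\Gamma}+\|u\|\,\Gamma\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $J_{r,t}$ be the Jacobian of $\hat Z_t$ with respect to $\hat Z_r$, so that $\|J_{r,t}\|\le C$. Then $\nabla F=\E[J_{0,t}^T\nabla f(\hat Z_t)]$, and the first claim follows from Cauchy--Schwarz.

The map $r\mapsto J_{r,t}\mathsf E_r$ is constant between kicks. Summing its jumps gives
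\[
J_{0,t}=\mathsf E_t-h\sum_{j<k}J_{t_j+,t}\,\mathsf H_j\,\mathsf E_{t_j},\qquad \mathsf H_ja=(0,\nabla g(\hat X_{t_j})a_x).
\]
Hence
\[
\nabla F=\E[\mathsf E_t^T\nabla f(\hat Z_t)]+h\sum_{j<k}\E[\Theta_j\nabla f(\hat Z_t)],
\]
where $\|\Theta_j\|\le C$ and $\Theta_j$ depends only on $\hat Z_{t_j}$ and on the noise after $t_j$. By the Markov property, the $j$th term is the expectation of a bounded function of $\hat Z_{t_j}$. We differentiate it with \eqref{eq:Bismut} at time $t_j$, and the first term with \eqref{eq:Bismut} at time $t$. No derivative of $\nabla g$ appears. By Cauchy--Schwarz,
\begin{equation}\label{eq:hess1}
|\nabla^2_{vz}F:u|\le C\sqrt{F\Gamma}\Big(\|u^TM_t\|_{L^2(\tilde{\mathbb P})}+h\sum_{j<k}\|u^TM_{t_j}\|_{L^2(\tilde{\mathbb P})}\Big),
\end{equation}
where $\tilde{\mathbb P}$ has density $f(\hat Z_t)/F$.

By the Clark--Ocone formula and Girsanov's theorem, $B=\tilde B+\int_0^\cdot\vartheta_r\,\rmd r$, where $\tilde B$ is a $\tilde{\mathbb P}$-Brownian motion and $\vartheta_r=\tilde\E[D_r\phi(\hat Z_t)\mid\mathfrak F_r]$. Since $\|D_r\hat Z_t\|\le C$, we have $\tilde\E|\vartheta_r|^2\le C\Gamma/F$. Splitting the stochastic integral accordingly, we get for $\tau\in\{t,t_0,\dots,t_{k-1}\}$
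\[
\|u^TM_\tau\|_{L^2(\tilde{\mathbb P})}\le C\tau^{-1/2}\big(\|u\|_\HS+\|u\|\sqrt{\Gamma/F}\big).
\]
Insert this in \eqref{eq:hess1} and use $h\sum_{j<k}t_j^{-1/2}\le C\sqrt t\le Ct^{-1/2}$.
\end{proof}

The next lemma uses the Ornstein--Uhlenbeck construction of Stein kernels, as in \cite{NP}. Throughout, $\|\Phi\|_{H^1}^2=\|\Phi\|^2_{L^2}+\|\nabla\Phi\|^2_{L^2}$, with the Hilbert--Schmidt norm on $\nabla\Phi$.

\begin{lemma}\label{lem:gauss}
Let $\sg$ be the standard Gaussian measure on $\R^N$. Let $b:\R^N\to\R^d$ be $\Lambda$-Lipschitz, with $|\sg(\Phi\cdot b)|\le\eta\|\Phi\|_{H^1(\sg)}$ for all $\Phi\in H^1(\sg;\R^d)$. Then $|\sg(b)|\le\eta$, and there is $u:\R^N\to\R^{d\times N}$ with $\|u\|\le\Lambda$ such that
\begin{equation}\label{eq:stein}
\sg(\Phi\cdot b)=\sg(\Phi)\cdot\sg(b)+\sg(\nabla\Phi:u)\qquad\text{for all }\Phi\in H^1(\sg;\R^d).
\end{equation}
For every Lipschitz function $\rho$ that is bounded away from zero and infinity,
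\begin{equation}\label{eq:tiltu}
\sg(\rho\|u\|_\HS^2)^{1/2}\le\sqrt2\,\eta\,\sg(\rho)^{1/2}+\Lambda\,\sg(|\nabla\rho|^2/\rho)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Constant $\Phi$ give $|\sg(b)|\le\eta$. Let $O_t$ be the Ornstein--Uhlenbeck semigroup, and put
\[
\Psi=\int_0^\infty(O_tb-\sg(b))\,\rmd t,\qquad u=\nabla\Psi=\int_0^\infty e^{-t}O_t\nabla b\,\rmd t .
\]
Then $\|u\|\le\Lambda$, and \eqref{eq:stein} is the weak form of the Poisson equation solved by $\Psi$. Taking $\Phi=\Psi$ and using the Gaussian Poincar\'e inequality gives $\|u\|_{L^2}^2\le\eta\|\Psi\|_{H^1}\le\sqrt2\,\eta\|u\|_{L^2}$.

Next, $u(\cdot+a)-u=\int_0^\infty\nabla O_t[b(\cdot+e^{-t}a)-b]\,\rmd t$. For bounded vector-valued $\chi$, Mehler's formula and Bessel's inequality give $\|\nabla O_t\chi\|_\HS\le e^{-t}(1-e^{-2t})^{-1/2}\sup|\chi|$. Hence
\[
\|u(\cdot+a)-u\|_\HS\le\Lambda|a|\int_0^\infty\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\,\rmd t=\Lambda|a| .
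\]
If $\sg(\rho)=1$, the left side of \eqref{eq:tiltu} is therefore at most $\|u\|_{L^2(\sg)}+\Lambda\W_2(\rho\sg,\sg)$. The Gaussian Talagrand and log-Sobolev inequalities give $\W_2^2(\rho\sg,\sg)\le\sg(|\nabla\rho|^2/\rho)$. The general case follows by homogeneity.
\end{proof}

For $\sigma\in(0,\frac12]$ and $y\in\R^d$ define
\[
U_y(x)=U(x)+\frac{|x-y|^2}{2\sigma^2},\qquad\pi_y\propto e^{-U_y},\qquad\mu_y=\pi_y\otimes\cN(0,I_d).
\]
These are the conditional laws used in the proximal sampler \cite{LST}. We have $(\sigma^{-2}-1)I_d\preceq\nabla^2U_y\preceq(\sigma^{-2}+1)I_d$.

\begin{lemma}\label{lem:Hminus}
Put $\beta_y=\sqrt d+|g(y)|$. For all $y$ and all $\Phi\in H^1(\mu_y;\R^d)$,
\[
|\mu_y(\Phi\cdot\bar e)|\le C_\sigma h^3\beta_y\,\|\Phi\|_{H^1(\mu_y)} .
\]
\end{lemma}

\begin{proof}
Let $Z_0\sim\mu_y$. In this proof, unmarked norms are $L^2$ norms. Integration by parts gives $\|\nabla U_y\|^2=\pi_y(\Delta U_y)\le(1+\sigma^{-2})d$. Since $|g(x)|\le|g(y)|+|x-y|$ and $x-y=\sigma^2(\nabla U_y-g)(x)$, we get $\|g\|\le2\beta_y$.

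Let $(X^y_t,V^y_t)$ solve \eqref{eq:LD} with potential $U_y$, with the same initial point and Brownian motion. This process is stationary. Denote its semigroup by $S^y_t$ and its generator by $\cL_y$. By \eqref{eq:voc}, for $t\le h$,
\[
\|X^y_t-X^0_t\|\le\frac{h^2}2\|\nabla U_y\|,\qquad
\|X_t-X^0_t\|\le\frac{h^2}2\Big(\|g\|+\sup_{r\le h}\|X_r-X^y_r\|\Big).
\]
So the three paths stay within $C_\sigma h^2\beta_y$ of each other. Put $g_t=e^{\gamma t}S_t^yg$. By \eqref{eq:e}, up to an error of norm $C_\sigma h^3\beta_y$, the function $\bar e$ equals
\[
e^{-\gamma h}\Big(\int_0^hg_t\,\rmd t-hg_{h/2}\Big)=\frac{e^{-\gamma h}}2\int_0^h\min(t,h-t)^2\,e^{\gamma t}S^y_t(\cL_y+\gamma)^2g\,\rmd t .
\]
The adjoint of $S_t^y$ in $L^2(\mu_y)$ is $S_t^y$ conjugated by $v\mapsto-v$. It has norm at most $C_\sigma$ on $H^1(\mu_y)$, because the flow is $C_\sigma$-Lipschitz. It therefore suffices to prove, for smooth compactly supported $\Phi$, that
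\begin{equation}\label{eq:L2g}
|\mu_y(\Phi\cdot(\cL_y+\gamma)^2g)|\le C_\sigma\beta_y\|\Phi\|_{H^1(\mu_y)} .
\end{equation}

For each component,
\[
(\cL_y+\gamma)^2g_i=\nabla^2g_i:(vv^T-I_d)+(\Delta g_i-\nabla U_y\cdot\nabla g_i)+\gamma v\cdot\nabla g_i+\gamma^2g_i .
\]
Recall that $\|\nabla g\|_\HS\le\sqrt d$. The last two terms have norm at most $C\beta_y$. The second contributes $-\mu_y(\nabla_x\Phi:\nabla g)$, which is bounded by $\sqrt d\,\|\nabla_x\Phi\|$.

For the first term, define vector fields $W_{ij}$ on $\R^d$ with components
\[
(W_{ij})_l(x)=\int\Phi_i(x,v)(v_jv_l-\delta_{jl})\,\cN(0,I_d)(\rmd v).
\]
Bessel's inequality for Hermite polynomials of degree two gives $\sum_{ij}\|W_{ij}\|^2\le2\|\Phi\|^2$ and $\sum_{ij}\|\nabla W_{ij}\|^2\le2\|\nabla_x\Phi\|^2$. Put $\delta_yW=\nabla U_y\cdot W-\operatorname{div}W$. The first term contributes
\[
\sum_{ij}\pi_y(\nabla\partial_jg_i\cdot W_{ij})=\sum_{ij}\pi_y(\partial_jg_i\;\delta_yW_{ij})\le\sqrt d\,\Big(\sum_{ij}\|\delta_yW_{ij}\|^2\Big)^{1/2}.
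\]
Two integrations by parts give
\[
\|\delta_yW\|^2=\pi_y\big(\operatorname{tr}(\nabla W\nabla W)+W\cdot\nabla^2U_yW\big)\le\|\nabla W\|^2+(1+\sigma^{-2})\|W\|^2 .
\]
This proves \eqref{eq:L2g}.
\end{proof}

We now bound the local error under an arbitrary tilt. Put $w_0=1$ and $w_k=\sqrt{h/k}$ for $k\ge1$, so that $\sum_{k<n}w_k\le1+2\sqrt{nh}\le4$.

\begin{lemma}\label{lem:local}
For each $s\in(0,1]$ there is $h_s>0$, depending only on $s$ and $\gamma$, with the following property. Let $h\le h_s$, $Z_0\sim\mu$, $0\le k<n$, $\theta\in[0,1]$ and $\phi\in C_b^\infty$. Then, with $\cJ=\E[\Gamma(Z^\theta)]/\E[F(Z^\theta)]$,
\begin{equation}\label{eq:local}
\frac{\E[\nabla F(Z^\theta)\cdot e]}{\E[F(Z^\theta)]}\le w_k\Big(\frac s8\cJ+C_sh^4d\Big).
\end{equation}
\end{lemma}

\begin{proof}
Below, $F$, $\Gamma$ and their derivatives are evaluated at $Z^\theta$. Adding a constant to $\phi$, we may assume $\E F=1$.

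\textit{Step 1: pathwise bounds.}
Differentiate \eqref{eq:voc} and apply Gronwall's lemma. For $t\le h$, the derivatives of $X_t$ and $X^0_t$ with respect to $X_0$ have norm at most $C$. Their derivatives with respect to $V_0$, and their Malliavin derivatives, have norm at most $Ch$. Hence
\begin{equation}\label{eq:lip}
\|\nabla_{X_0}e_v\|\le Ch,\qquad\|\nabla_{V_0}e_v\|+\|D_re_v\|\le Ch^2,\qquad\|\nabla_{Z_0}Z^\theta\|+\|D_rZ^\theta\|\le C .
\end{equation}
Let $\Xi=|V_0|+|g(X_0)|+h^{-1}\int_0^h|B_r|\,\rmd r$. By \eqref{eq:voc}, $|X_t-X_0|+|X_t^0-X_0|\le Ch\Xi$. The midpoint rule integrates $\mathcal E$ and $\mathcal F$ over $[0,h]$ with error at most $Ch^3$. So \eqref{eq:e} gives
\[
|e_v|\le Ch^2\Xi,\qquad|e_x|\le Ch^3\Xi .
\]

\textit{Step 2: moments under the tilt.}
Integrate by parts in $X_0$, and use \eqref{eq:lip} and Lemma~\ref{lem:deriv}:
\[
\E[F|g(X_0)|^2]=\E[F\,\Delta U(X_0)]+\E\big[g(X_0)\cdot\nabla_{X_0}(F(Z^\theta))\big]\le d+C\sqrt{\E[F|g(X_0)|^2]\,\cJ}.
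\]
Thus $\E[F|g(X_0)|^2]\le2d+C\cJ$. Gaussian integration by parts gives the same bound for $V_0$ and for $B_r$, $r\le h$. Therefore
\begin{equation}\label{eq:mom}
\E[F\,\Xi^2]\le C(d+\cJ).
\end{equation}
For $k=0$ the left side of \eqref{eq:local} is then at most $Ch^2\sqrt{(d+\cJ)\cJ}$, and Young's inequality gives the claim for small $h$.

From now on let $t=kh>0$, and write $\E[\nabla F\cdot e]=T_1+T_2+T_3$ with
\[
T_1=\E[\nabla_xF\cdot e_x],\qquad T_2=\E[\nabla_vF\cdot(e_v-\bar e(Z_0))],\qquad T_3=\E[\nabla_vF\cdot\bar e(Z_0)].
\]
By Step~1 and \eqref{eq:mom}, $|T_1|\le Ch^3\sqrt{(d+\cJ)\cJ}$.

\textit{Step 3: the centred part.}
By the Clark--Ocone formula, $e_v-\bar e(Z_0)=\int_0^hb_r\,\rmd B_r$ with $b_r=\E[D_re_v\mid\mathfrak F_r]$, and $\|b_r\|\le Ch^2$. Duality gives
\[
T_2=\int_0^h\E\big[\nabla^2_{vz}F:b_r(D_rZ^\theta)^T\big]\rmd r .
\]
The matrix $b_r(D_rZ^\theta)^T$ has operator norm at most $Ch^2$, and so Hilbert--Schmidt norm at most $Ch^2\sqrt d$. By \eqref{eq:hess},
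\[
|T_2|\le Ct^{-1/2}h^3\big(\sqrt{d\cJ}+\cJ\big).
\]

\textit{Step 4: the conditional mean.}
Let $h\le\sigma\le\frac12$. Put $Y=X_0+\sigma\xi$, where $\xi\sim\cN(0,I_d)$ is independent of $(Z_0,B)$. Given $Y=y$ and $B$, the law of $Z_0$ is $\mu_y$.

We use Caffarelli's theorem \cite{Caffarelli} in the form \cite[Theorem~1]{CP}: the Brenier map from $e^{-U_1}$ to $e^{-U_2}$ is $\sqrt{a_1/a_2}$-Lipschitz if $\nabla^2U_1\preceq a_1I_d$ and $\nabla^2U_2\succeq a_2I_d\succ0$. So the Brenier map $\mathcal T_y$ from $\cN(0,I_d)$ to $\pi_y$ is $2\sigma$-Lipschitz, and its inverse is $2/\sigma$-Lipschitz.

Fix $y$ and $B$. Write $Z_0=(\mathcal T_y\zeta,v)$, where $\omega=(\zeta,v)$ has the standard Gaussian law $\sg$ on $\R^{2d}$. By \eqref{eq:lip} and Lemma~\ref{lem:Hminus}, the map $\omega\mapsto\bar e(Z_0)$ satisfies the hypotheses of Lemma~\ref{lem:gauss} with
\[
\Lambda=Ch\sigma,\qquad\eta=C_\sigma h^3\beta_y .
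\]
Apply \eqref{eq:stein} to $\Phi(\omega)=\nabla_vF(Z^\theta)$:
\[
\sg(\nabla_vF\cdot\bar e)=\sg(\nabla_vF)\cdot\sg(\bar e)+\sg\big(\nabla^2_{vz}F:u\,(\nabla_\omega Z^\theta)^T\big).
\]
Here $\|\nabla_\omega Z^\theta\|\le C$. Lemma~\ref{lem:deriv} and Cauchy--Schwarz therefore give
\[
|\sg(\nabla_vF\cdot\bar e)|\le C\eta\sqrt{\sg(F)\sg(\Gamma)}+Ct^{-1/2}\Big(\sqrt{\sg(F\|u\|^2_\HS)\,\sg(\Gamma)}+\Lambda\,\sg(\Gamma)\Big).
\]
The function $\rho(\omega)=F(Z^\theta)$ satisfies $|\nabla\rho|^2/\rho\le C\Gamma$. By \eqref{eq:tiltu},
\[
|\sg(\nabla_vF\cdot\bar e)|\le t^{-1/2}\Big(C_\sigma h^3\beta_y\sqrt{\sg(F)\sg(\Gamma)}+Ch\sigma\,\sg(\Gamma)\Big).
\]
Now average over $(Y,B)$. Since $|g(Y)|\le|g(X_0)|+\sigma|\xi|$ and $\xi$ is independent of $Z^\theta$, \eqref{eq:mom} gives $\E[F\beta_Y^2]\le C(d+\cJ)$. Hence
\[
|T_3|\le t^{-1/2}\Big(C_\sigma h^3\sqrt{(d+\cJ)\cJ}+Ch\sigma\cJ\Big).
\]

\textit{Step 5: conclusion.}
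Since $t\le2$ and $ht^{-1/2}=w_k$,
\[
|T_1+T_2+T_3|\le w_k\Big(C_\sigma h^2\sqrt{d\cJ}+C_\sigma h^2\cJ+C\sigma\cJ\Big).
\]
The last constant $C$ does not depend on $\sigma$. Choose first $\sigma$ with $C\sigma\le s/24$, and then $h_s\le\sigma$ with $C_\sigma h_s^2\le s/24$. Finally, $C_\sigma h^2\sqrt{d\cJ}\le s\cJ/24+C_sh^4d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Mollify $(\tau,z)\mapsto\Q_\tau\psi(z)$, averaging only over later times $\tau$. This gives a smooth function $\phi_\tau(z)$ with bounded derivatives, as uniformly close to $\Q_\tau\psi(z)$ as we wish. By Jensen's inequality, $\partial_\tau\phi_\tau+\frac12|\nabla\phi_\tau|^2\le0$.

Let $\tau_k=\frac s4\sum_{j<k}w_j$, so that $\tau_k\le s$ for $k\le n$. With $Z_0\sim\mu$, put
\[
I_k(\theta)=\log\E\Big[\big(P^k\exp\phi_{\tau_k+\theta sw_k/4}\big)(Z^\theta)\Big].
\]
Then $I_k(0)=\log\mu P^k(e^{\phi_{\tau_k}})$ and $I_k(1)=I_{k+1}(0)$. The derivative of $I_k$ has two parts. The motion of $Z^\theta$ contributes the left side of \eqref{eq:local}. The change of $\phi$ contributes at most $-sw_k\cJ/8$. Hence $I_k'\le C_sw_kh^4d$.

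Sum over $k<l$, remove the mollification, and use $\Q_s\psi\le\Q_{\tau_l}\psi$.
\end{proof}

\subsection{UBU}\label{sec:pfmain}

By \eqref{eq:KLshift} there is $s_0\in(0,1]$, an absolute multiple of $\gamma/(1+\gamma)^2$, such that
\begin{equation}\label{eq:harnack}
\KL(\delta_zP^n|\delta_{z'}P^n)\le\frac{|z-z'|^2}{2s_0}.
\end{equation}
We apply Proposition~\ref{prop:comp} with $s=s_0/4$, and put
\[
h_0=h_s,\qquad\epsilon_h=C_sh^4d,\qquad p=1+\frac{s_0}{2K}\le2 .
\]

\begin{lemma}\label{lem:iter}
For $h\le h_0$, every law $\nu$ and $0\le l\le n$,
\begin{align}
\cH(\nu P^n)&\le C\,\W_2^2(\nu,\mu),\label{eq:it1}\\
\cH(\nu P^n)&\le p^{-1}\big(\cH(\nu)+\epsilon_h\big),\label{eq:it2}\\
\W_2^2(\nu,\mu)&\le4K\big(\KL(\nu|\mu P^l)+\epsilon_h\big).\label{eq:it3}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:it1} follows from \eqref{eq:harnack} and the joint convexity of relative entropy. For the other two we use the formula $\KL(\nu|\nu')=\sup_\psi\{\nu(\psi)-\log\nu'(e^\psi)\}$, where $\psi$ ranges over bounded Lipschitz functions. With Proposition~\ref{prop:comp} it gives, for bounded Lipschitz $\chi$,
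\begin{equation}\label{eq:DV}
\nu(\Q_s\chi)\le\KL(\nu|\mu P^l)+\epsilon_h+\log\mu(e^\chi).
\end{equation}

Given $\psi$, let $\psi_1=\log P^ne^\psi$ and $\psi_2=\Q_{s_0/2}\psi_1$. By \eqref{eq:harnack}, $P^n\psi\le\Q_{s_0}\psi_1$. Since $p\le2$,
\[
p\,P^n\psi\le p\,\Q_{s_0/2}\psi_2=\Q_{s_0/(2p)}(p\psi_2)\le\Q_s(p\psi_2).
\]
By \eqref{eq:BGL}, $\log\mu(e^{p\psi_2})\le p\log\mu(e^{\psi_1})=p\log\bar\mu(e^\psi)$. So \eqref{eq:DV} with $\chi=p\psi_2$ and $l=n$ yields
\[
p\big(\nu P^n(\psi)-\log\bar\mu(e^\psi)\big)\le\cH(\nu)+\epsilon_h .
\]
The supremum over $\psi$ gives \eqref{eq:it2}.

Finally take $\chi=\Q_K\psi$ in \eqref{eq:DV}. By \eqref{eq:BGL}, $\nu(\Q_{s+K}\psi)-\mu(\psi)\le\KL(\nu|\mu P^l)+\epsilon_h$. By Kantorovich duality, the supremum of the left side is $\W_2^2(\nu,\mu)/(2(s+K))$. Since $s\le K$, this gives \eqref{eq:it3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
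Put $c=s_0/(16K)$, which is \eqref{eq:c} in the normalized variables. Write $k=jn+l$ with $0\le l<n$. Taking $\nu=\mu P^l$ in \eqref{eq:it3} gives
\begin{equation}\label{eq:short}
\W_2(\mu P^l,\mu)\le C\sqrt K\,h^2\sqrt d\qquad(0\le l\le n).
\end{equation}
Hence $\W_2(\nu_l,\mu)\le C\W_2(\nu_0,\mu)+C\sqrt Kh^2\sqrt d$, which settles the case $j=0$.

For $j\ge1$, apply \eqref{eq:it1} once and \eqref{eq:it2} $j-1$ times. This gives
\[
\cH(\nu_k)\le Cp^{-(j-1)}\W_2^2(\nu_l,\mu)+\frac{\epsilon_h}{p-1}.
\]
Since $\log p\ge s_0/(4K)$ and $j\ge kh/2-1$,
\begin{equation}\label{eq:ent}
\cH(\nu_k)\le Ce^{-2ckh}\,\W_2^2(\nu_0,\mu)+CKh^4d\qquad(k\ge n).
\end{equation}
Now \eqref{eq:it3} with $l=n$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inv}]
The chain is Feller, and its second moments are bounded by Theorem~\ref{thm:main}. The Krylov--Bogoliubov argument gives an invariant law $\mu_h$ with finite second moment. It is unique because $P$ has a positive density. Taking $\nu_0=\mu_h$ and $k\to\infty$ in \eqref{eq:main} and \eqref{eq:ent} gives the bias bound and $\cH(\mu_h)\le CKh^4d$.

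Choose $h_1$ so that both $\epsilon_h/(p-1)$ and the last term of \eqref{eq:ent} are at most $1/100$. Let $m$ be the least multiple of $n$ with $p^{m/n}\ge200$, so that $mh\le C_0/c$. Suppose that $\cH(\nu),\cH(\nu')\le2$. By \eqref{eq:it2}, $\cH(\nu P^m)$ and $\cH(\nu'P^m)$ are at most $1/50$. By Pinsker's inequality, both laws are within $1/10$ of $\bar\mu$ in total variation. So there are probability measures $\omega,\tilde\nu,\tilde\nu'$ with
\[
\nu P^m=\tfrac12(\omega+\tilde\nu),\qquad\nu'P^m=\tfrac12(\omega+\tilde\nu').
\]
Moreover,
\[
\cH(\omega)+\cH(\tilde\nu)-2\cH(\nu P^m)=\KL(\omega|\nu P^m)+\KL(\tilde\nu|\nu P^m)\le2\log2 .
\]
Thus $\cH(\tilde\nu)\le2$, and likewise $\cH(\tilde\nu')\le2$. By induction, $\|\nu P^{im}-\nu'P^{im}\|_\TV\le2^{-i}$.

By \eqref{eq:ent}, $\cH(\nu_k)\le2$ once $kh\ge c^{-1}\log(C(1+\W_2(\nu_0,\mu)))$. Apply the preceding bound from that time on, with $\nu'=\mu_h$. This proves the claim.
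\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:TV}]
Let $\Pi_j$ be the $j$th block of $\Pi$, and $\Pi_0=P^n$. By \eqref{eq:ent} and Pinsker's inequality, it suffices to bound
\[
\|\mu\Pi_0\Pi_1\cdots\Pi_J-\mu\|_\TV\le\sum_{j<J}\|\mu\Pi_j\Pi_{j+1}-\mu\Pi_{j+1}\|_\TV+\|\mu\Pi_J-\mu\|_\TV .
\]
The duration of block $j+1$ lies between $32^{-j-1}$ and $2$. Use \eqref{eq:KLshift} and Pinsker's inequality for that block, and \eqref{eq:short} for block $j$. The $j$th summand is then at most $C\,32^{3j/2}\,256^{-j}\sqrt Kh^2\sqrt d$. This is summable, since $32^{3/2}<256$.

The last block is a single step of size $h'\le h^5$. We compare both $\mu$ and $\mu\Pi_J$ with $\mu\,\cU_{h'}$. Girsanov's theorem and $\pi(|g|^2)\le d$ give $\KL(\mu|\mu\,\cU_{h'})\le Ch'd$. The UBU step differs from $\cU_{h'}$ by the kick $h'g(X^0_{h'/2})$ before the second half step. So \eqref{eq:KLshift} with $t=h'/2$ gives $\KL(\mu\Pi_J|\mu\,\cU_{h'})\le Ch'd$. Hence $\|\mu\Pi_J-\mu\|_\TV\le Ch^{5/2}\sqrt d$.
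\end{proof}

\subsection{BU and Euler--Maruyama}\label{sec:pfBU}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
\textit{BU.} As in \cite{SW}, we use the relation between the two splittings,
\[
(\cB\,\cU_h)^k=(\cB\,\cU_{h/2})\,(\cU_{h/2}\cB\,\cU_{h/2})^{k-1}\,\cU_{h/2}.
\]
The outer factors are $C$-Lipschitz for $\W_2$. Synchronous coupling with the stationary diffusion gives $\W_2(\mu\cB\,\cU_{h/2},\mu)\le Ch\sqrt d$ and, by \eqref{eq:voc}, $\W_2((\mu\,\cU_{h/2})^x,\pi)\le Ch^2\sqrt d$. Apply Theorem~\ref{thm:main} to the middle factor.

\textit{Euler--Maruyama.} The proof of Theorem~\ref{thm:main} uses the scheme only through its Lipschitz bound, \eqref{eq:harnack} and Proposition~\ref{prop:comp}. We verify the last two, with $h^2d$ in place of $h^4d$.

Let $\mathsf p$ be the cubic with $\mathsf p(0)=a_x$, $\mathsf p(h)=a_x+ha_v$ and $\mathsf p(nh)=\mathsf p(nh+h)=0$. Newton's interpolation formula bounds its $C^2$ norm on $[0,3]$ by $C_0|a|$. Add $\big(\mathsf p(kh),(\mathsf p(kh+h)-\mathsf p(kh))/h\big)$ to the $k$th state of the chain started at $z$. The result is a chain started at $z+a$ that meets the first one at step $n$. Its noise variables are shifted by predictable amounts of size at most $C_0(1+\gamma)\sqrt{h/\gamma}\,|a|$. The chain rule for relative entropy gives \eqref{eq:harnack}.

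For Proposition~\ref{prop:comp}, let $h<1/(2\gamma)$. Replace $Z_h$ by the result of the exact Hamiltonian flow over time $h$, followed by $v\mapsto\sqrt{1-2\gamma h}\,v+\sqrt{2\gamma h}\,\xi_1$. This update preserves $\mu$. The noise cancels in the local error, and $|e|\le Ch^2(|V_0|+|g(X_0)|)$. The bound $|\nabla F|^2\le CF\Gamma$ and Step~2 of Lemma~\ref{lem:local} apply unchanged. For small $h$ they bound the left side of \eqref{eq:local} by
\[
Ch^2\sqrt{(d+\cJ)\cJ}\le h\big(s\cJ/8+C_sh^2d\big).
\]
The proof of Proposition~\ref{prop:comp} now applies with $w_k=h$.
\end{proof}

\subsection{Optimality}\label{sec:pfopt}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textit{Step 1: a general lower bound.}
Let $U$ be smooth and equal to $|x|^2/2$ outside a compact set. In this step, implicit constants may depend on $U$ and $\gamma$. The UBU chain is a linear recursion that contracts a fixed norm by a factor $1-\Omega(h)$, with Gaussian noise of covariance $\mathcal O(h)$ and a bounded forcing of size $\mathcal O(h)$. So each moment of $\mu_h$ is bounded uniformly for small $h$. With Corollary~\ref{cor:inv}, this gives $\mu_h(\psi)=\mu(\psi)+\mathcal O(h^2)$ whenever $\nabla\psi$ has polynomial growth.

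Write the generator of \eqref{eq:LD} as $\cL=\mathsf A+\mathsf B$, with $\mathsf B=-g\cdot\nabla_v$. Put
\[
q=x\cdot g-d,\qquad\chi=-x\cdot v-\frac\gamma2|x|^2-\frac1\gamma\Big(U+\frac{|v|^2}2\Big),
\]
so that $\cL\chi=q$ and $\pi(q)=0$. The Taylor expansion of a symmetric splitting (see \cite{LMS}) reads
\[
P\chi=\chi+hq+\frac{h^2}2\cL q+h^3\Big(\frac16\cL^2q+\mathcal D\chi\Big)+\mathcal O(h^4),
\]
with a remainder of polynomial growth in $z$. Here
\[
\mathcal D=-\tfrac1{24}[\mathsf A,[\mathsf A,\mathsf B]]-\tfrac1{12}[\mathsf B,[\mathsf A,\mathsf B]]
=-\tfrac1{24}[\cL,[\cL,\mathsf B]]-\tfrac1{24}[\mathsf B,[\mathsf A,\mathsf B]].
\]
Integrating against $\mu_h$ and using $\mu\cL=0$ gives $\mu_h(q)=-h^2\mu(\mathcal D\chi)+\mathcal O(h^3)$.

We have $[\mathsf A,\mathsf B]=g\cdot\nabla_x-(\nabla g\,v+\gamma g)\cdot\nabla_v$ and $[\mathsf B,[\mathsf A,\mathsf B]]=2(\nabla g\,g)\cdot\nabla_v$. Also $\mu([\cL,[\cL,\mathsf B]]\chi)=\mu(\mathsf B\cL q)=-\pi(g\cdot\nabla q)$. Since $\nabla q=g+\nabla g\,x$,
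\[
\mu(\mathcal D\chi)=\tfrac1{24}\pi(g\cdot\nabla q)+\tfrac1{12}\pi(x\cdot\nabla g\,g)=\tfrac18\pi(g\cdot\nabla q)-\tfrac1{12}\pi(|g|^2).
\]
As $\nabla^2q$ is bounded, $|\mu_h(q)|\le\|\nabla q\|_{L^2(\pi)}\W_2(\mu_h^x,\pi)+\mathcal O(h^4)$. Therefore
\begin{equation}\label{eq:lower}
\liminf_{h\to0}h^{-2}\,\W_2(\mu_h^x,\pi)\ge\frac{\|g\|^2_{L^2(\pi)}}{12\|\nabla q\|_{L^2(\pi)}}-\frac{\|g\|_{L^2(\pi)}}8 .
\end{equation}

\textit{Step 2: the example.}
Fix a smooth function $b$ supported in $[\frac12,\frac32]$ with $b(1)=0$, $b'(1)=1$ and $b'\le1$. Let $\delta=\CLS^{-1/2}$ and $\varphi(r)=r-(1-\delta)b(r)$. Then $\varphi(1)=1$ and $\varphi'\ge\varphi'(1)=\delta$.

With $r=|x|/\sqrt d$, the map $x\mapsto\sqrt d\,\varphi(r)x/|x|$ is a diffeomorphism of $\R^d$ whose inverse is $\delta^{-1}$-Lipschitz. Let $\pi$ be the image of $\cN(0,I_d)$ under this inverse. Then Assumption~\ref{ass:LSI} holds with constant $\delta^{-2}=\CLS$. The potential is
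\[
U=d\,u_0(r)+u_1(r),\qquad u_0=\frac{\varphi^2}2-\log\frac\varphi r,\qquad u_1=\log\frac{\varphi}{r\varphi'} .
\]
It equals $|x|^2/2$ for $r\notin[\frac12,\frac32]$. The eigenvalues of $\nabla^2U$ are $u_0''+u_1''/d$ and $(u_0'+u_1'/d)/r$. Both $u_0''$ and $u_0'/r$ are bounded independently of $\delta$. So $\nabla U$ is $L_0$-Lipschitz for large $d$, with an absolute $L_0$.

Next, $u_0'(1)=1$ and $q=d\,r\varphi'(\varphi-1/\varphi)+ru_1'$. The derivative of $r\varphi'(\varphi-1/\varphi)$ at $r=1$ is $2\delta^2$. As $d\to\infty$, $r\to1$ in $L^2(\pi)$. Hence $\|g\|_{L^2(\pi)}/\sqrt d\to1$ and $\|\nabla q\|_{L^2(\pi)}/\sqrt d\to2\delta^2$. The right side of \eqref{eq:lower}, divided by $\sqrt d$, thus tends to $\CLS/24-1/8\ge\CLS/48$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Let $S_t$ be the semigroup of \eqref{eq:LD}. Letting $h\to0$, we find $t=t(M,c)$ with $\W_2(\nu S_t,\mu)\le\frac12\W_2(\nu,\mu)$ for all $\nu$. Hence $\W_2(\nu,\mu)\le2\W_2(\nu,\nu S_t)$.

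Take $\nu\propto e^{\phi(x)}\mu$ with $\phi\in C_c^\infty(\R^d)$, and put $I=\nu(|\nabla\phi|^2)$. The law $\nu$ is stationary for \eqref{eq:LD} with potential $U-\phi$. Couple that dynamics synchronously with the original one. Gronwall's lemma gives $\W_2(\nu,\nu S_t)\le C'\sqrt I$, with $C'=C'(\gamma,L,t)$. Thus $\W_2(\nu^x,\pi)\le2C'\sqrt{I/L}$. The HWI inequality \cite{OV},
\[
\KL(\nu^x|\pi)\le\W_2(\nu^x,\pi)\sqrt I+\frac L2\W_2^2(\nu^x,\pi),
\]
now gives the log-Sobolev inequality for these $\nu^x$. It extends to all densities by approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Identify $\R^4$ with $\mathbb C^2\ni(x,y)$, and let
\[
U=\frac{|x|^2+|y|^2}2+\epsilon U_1,\qquad U_1=\frac{\operatorname{Re}(\bar x^2y^2)}{1+|x|^2+|y|^2}.
\]
Fix an absolute constant $C_1\ge1$ with $\|\nabla^2U_1\|\le C_1$. Put $\epsilon=L_G/(2C_1)$, $\kappa=1-L_G/2$ and $b_0=1/C_1$. Then $G=U-\frac\kappa2|\cdot|^2$ is convex with $L_G$-Lipschitz gradient, and the condition on the friction reads $\gamma\le2\epsilon\le1$.

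Let $U_\infty$ be the $2$-homogeneous potential obtained by deleting the $1$ from the denominator of $U_1$. Let $\Psi_h$ be one step of the scheme for $U_\infty$, with the noise set to zero. As $\varrho\to\infty$, $\nabla U(\varrho\,\cdot)/\varrho\to\nabla U_\infty$ locally uniformly. So the $k$th state of the chain started at $\varrho z$, divided by $\varrho$, tends to $\Psi_h^k(z)$ in $L^1$. The supremum in the theorem is therefore at least the Lipschitz constant of $\Psi_h^k$.

The subspace on which $y$ and its velocity vanish is invariant under $\Psi_h$. There $\Psi_h$ is a linear approximation of the flow of $\ddot x+\gamma\dot x+x=0$. For small $h$ it has an eigenvalue $\lambda_h=1+h(i\omega-\gamma/2)+\mathcal O(h^2)$, where $\omega=\sqrt{1-\gamma^2/4}$. Start at the corresponding eigenvector with $x=1$, so that $x_k=\lambda_h^k$. Put $\alpha=\arg\lambda_h=\omega h+\mathcal O(h^2)$.

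At a point $(x,0)$ with $x\neq0$, the Hessian of $U_\infty$ acts in the $y$ direction by $y\mapsto y+2\epsilon(x/|x|)^2\bar y$. Hence the Jacobian of step $k$ in the variables $(y,\dot y)$ is $e^{ik\alpha}N_he^{-ik\alpha}$, for a real-linear map $N_h$ that does not depend on $k$. The product of the first $k$ Jacobians is $e^{ik\alpha}(e^{-i\alpha}N_h)^k$. For each of the three schemes, $e^{-i\alpha}N_h=I+hN+\mathcal O(h^2)$, where
\[
N(y,w)=(w-i\omega y,\ -\gamma w-y-2\epsilon\bar y-i\omega w).
\]

A real number $s-\gamma/2$ is an eigenvalue of $N$ exactly when $(s^2+2i\omega s)y=-2\epsilon\bar y$ has a solution $y\ne0$. This happens if and only if $|s^2+2i\omega s|=2\epsilon$. At $s=\gamma/2$ the squared modulus is $\gamma^2-3\gamma^4/16<4\epsilon^2$. So there is a solution $s>\gamma/2$, and $N$ has a positive eigenvalue. For small $h$, the spectral radius of $e^{-i\alpha}N_h$ is thus at least $e^{ah}$, with $a=(s-\gamma/2)/2$. The Lipschitz constant of $\Psi_h^k$ is then at least $e^{akh}$.
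\end{proof}

\subsection{The log-Sobolev constant}\label{sec:pfLSI}

\begin{proof}[Proof of Proposition~\ref{prop:LSI}]
Let $D(y,x)=U(y)-U(x)-\nabla U(x)\cdot(y-x)$. Integrating along the segment from $x$ to $y$, and using $\kappa\le L$, gives $D(y,x)\ge\frac\kappa2|x-y|^2-LR^2$.

Let $T$ be the Brenier map from $\nu=f\pi$ to $\pi$. The transport argument of Cordero-Erausquin \cite{CE}, which uses only the Monge--Amp\`ere equation, the bound $\log\det\nabla T\le\operatorname{tr}(\nabla T-I_d)$ and an integration by parts, gives
\[
\KL(\nu|\pi)\le\int\big[(x-T(x))\cdot\nabla\log f(x)-D(T(x),x)\big]\nu(\rmd x)\le\frac1{2\kappa}\nu(|\nabla\log f|^2)+LR^2 .
\]
This is a defective log-Sobolev inequality.

By Eberle's reflection coupling \cite[Theorem~1 and Corollary~2]{Eberle}, the overdamped diffusion for $\pi$ contracts a distance equivalent to $\W_1$ at rate at least $e^{-LR^2/8}/(R^2+8/\kappa)$. By reversibility, $\pi$ therefore satisfies a Poincar\'e inequality with constant $C_{\mathrm P}\le(R^2+8/\kappa)e^{LR^2/8}$. Rothaus' lemma \cite[Proposition~5.1.3]{BGL14} combines the two inequalities into $\CLS\le\kappa^{-1}+(1+LR^2/2)C_{\mathrm P}$.
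\end{proof}

\end{document}
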